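\documentclass[11pt,a4paper,reqno]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\eps{\varepsilon}
\def\P{{\mathcal P}}
\def\Hol{{\mathcal H}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{A short proof of Liv\v{s}ic regularity for Markov systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the measurable Liv\v{s}ic theorem of Bruin, Holland
and Nicol for Lie group valued cocycles over nonuniformly expanding Markov
systems. It consists in summing one inequality over inverse branches, and uses
neither martingales nor an ergodic theorem. Ergodicity is not needed. With a
little more work, partial hyperbolicity can be replaced by an integrability
condition.
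\end{abstract}
\maketitle

\section{Introduction}

Let $f:M\to M$ preserve a probability measure $\mu$, and let $\phi$ be a
H\"older map from $M$ to a Lie group $G$. This note concerns the question of
whether a measurable solution $\psi:M\to G$ of
\begin{equation}\label{coh}
\psi\circ f=\phi\cdot\psi\qquad\mu\mbox{-a.e.}
\end{equation}
agrees almost everywhere with a H\"older map. Bruin, Holland \& Nicol
\cite[Theorem 1]{BHN} showed that it does so on each element of a Markov
partition, under a partial hyperbolicity condition on $\phi$. Their theorem
allows countably many elements, and expansion and distortion constants which
depend on the backward orbit. It is the basis of their results on Young towers
and Hofbauer towers.

The subject goes back to Liv\v{s}ic \cite{Liv}, whose theorem for hyperbolic
systems was extended to connected Lie groups by Pollicott \& Walkden \cite{PW}.
The classical argument uses the ergodic theorem to bring two asymptotic orbits
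simultaneously into a set on which $\psi$ is continuous. It then passes from
leaves to the whole space by means of conditional measures and local product
structure. Recent versions are due to Sadovskaya \cite{Sad} and, for
nonuniformly hyperbolic systems, to Backes \& Poletti \cite{BP}.

Parry \& Pollicott \cite{PP}, Aaronson \& Denker \cite{AD} and Morris
\cite{Mor} use transfer operators instead. These proofs treat compact or
Abelian groups, and rely on spectral properties that are not among the
hypotheses of \cite{BHN}.

Closest to this note is the method of Nicol \& Scott \cite{NS}, Gou\"ezel
\cite{Gou} and \cite{BHN}. There the Lebesgue density theorem or the martingale
convergence theorem is used to select a sequence of cylinders on which $\psi$
is nearly constant, and bounded distortion carries this information to a large
scale. In \cite{BHN} the cylinders follow a typical backward orbit. One
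constructs a limit of cocycle products along that orbit and uses it to compare
the values of $\psi$ at most pairs of points.

Our proof selects no orbit and no sequence of cylinders. Let $\delta$ be the
mean distance from $\psi$ to the maps with a given large H\"older constant.
The cohomological equation shows that $\psi$ stays at mean distance at least a
fixed multiple of $\delta$ from every constant, on a fixed proportion of the
cylinders of each generation. Summing over these cylinders contradicts Lusin's
theorem unless $\delta=0$. We measure H\"older constants in a right-invariant
metric and $\delta$ in a left-invariant one. Each use of the group law in this
step is then an isometry, and no error terms arise.

The telescoping estimate \eqref{tel} is the standard one from
\cite{Liv,PW,BHN}, bounded distortion plays the same part as in
\cite{NS,Gou,BHN}, and Lusin's theorem belongs to the classical argument.
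Passing to a set of positive measure with uniform constants is familiar from
Pesin theory. Our contribution is inequality \eqref{key} and its summation,
which replace the density theorem, the limit along an orbit and the estimates
on pairs of points.

\section{Two metrics on a Lie group}

As in \cite{BHN}, $G$ is a connected finite-dimensional Lie group and $d$ is the
right-invariant metric determined by a norm on its Lie algebra. Closed balls
are compact, by the Hopf--Rinow theorem. Left multiplication by $a$ has
derivative of norm $\|\Ad(a)\|$ at every point, so the triangle inequality
through $ab'$ gives
\begin{equation}\label{prod}
d(ab,a'b')\le d(a,a')+\|\Ad(a)\|\,d(b,b').
\end{equation}
We also use the metric
\[
D(a,b)=\min\{1,\,d(a^{-1},b^{-1})\}.
\]
It defines the same topology as $d$, and it is left-invariant:
$D(ga,gb)=D(a,b)$.

\section{Nonuniformly expanding Markov systems}

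We recall the setting of \cite[Section 3]{BHN}. Let $\mu$ be a Borel
probability measure on a metric space $(M,\rho)$, and let $\P_0=\{M_k\}$ be a
finite or countable partition mod $\mu$ with $\diam M_k\le1$. Let $f$ preserve
$\mu$, and put $\P_n=\bigvee_{i=0}^{n-1}f^{-i}\P_0$ for $n\ge1$. The first
assumption is the Markov property.
\begin{itemize}
\item[(M1)] The map $f$ is injective on each $M_k$, and $f(M_k)$ is a union of
elements of $\P_0$ mod $\mu$.
\end{itemize}
Let $\Lambda\in\P_0$ and $P\in\P_n$ satisfy $\mu(P\cap f^{-n}\Lambda)>0$. Then
$f^n:P\cap f^{-n}\Lambda\to\Lambda$ has an inverse $h$, which we call a
\emph{branch of order $n$ over $\Lambda$}. (Like \cite{BHN} we regard $h$ as
defined on all of $\Lambda$; see Remark~\ref{null} for the null sets.) The
branches of order $n$ over $\Lambda$ are countable in number and have disjoint
images. The Jacobian $J^n_\mu$ of $f^n$ satisfies
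\begin{equation}\label{jac}
\int_\Lambda w\circ h\,d\mu=\int_{h\Lambda}w\,J^n_\mu\,d\mu
\qquad\mbox{for measurable }w\ge0 .
\end{equation}

The natural extension consists of the sequences $\hat x=(x_0,x_1,\dots)$ with
$f(x_{n+1})=x_n$. Under its invariant measure $\hat\mu$, each $x_n$ has
distribution $\mu$. Almost every $\hat x$ with $x_0\in\Lambda$ determines
branches $h_n$ of order $n$ with $h_n(x_0)=x_n$. For $y\in\Lambda$ we write
$y_0=y$ and $y_n=h_n(y)$. The remaining assumptions are that there exist
$\lambda>1$ and, for $\hat\mu$-a.e.\ $\hat x$, finite constants $K(\hat x)$ and
$C(\hat x)$ such that, for all $n\ge1$ and all $y,z$ in the element $\Lambda$
containing $x_0$:
\begin{itemize}
\item[(M2)] $\rho(y_n,z_n)\le K(\hat x)\,\lambda^{-n}\rho(y,z)$;
\item[(M3)] $J^n_\mu(y_n)\le C(\hat x)\,J^n_\mu(z_n)$.
\end{itemize}

\medskip
\noindent{\bf Assumptions on the cocycle:}
The map $\phi:M\to G$ satisfies
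$d(\phi(x),\phi(y))\le C_\phi\,\rho(x,y)^\alpha$ for some $\alpha>0$. Write
$\phi_n(x)=\phi(f^{n-1}x)\cdots\phi(x)$ and $\phi_0=e$. The partial
hyperbolicity condition is
\begin{equation}\label{PH}
\mu_u:=\lim_{n\to\infty}\Big(\sup_{x}\|\Ad(\phi_n(x))\|\Big)^{1/n}
<\lambda^\alpha .\tag{PH}
\end{equation}

\begin{theorem}[Bruin, Holland \& Nicol]\label{main}
Assume {\rm(M1)--(M3)}, and let $\phi:M\to G$ be $\alpha$-H\"older and satisfy
\eqref{PH}. Let $\psi:M\to G$ be a $\mu$-measurable solution of \eqref{coh}.
Then on each $M_k$ the map $\psi$ agrees $\mu$-a.e.\ with an $\alpha$-H\"older
map $\tilde\psi:M_k\to G$.
\end{theorem}

\begin{remark}
In \cite{BHN} it is also assumed that $\mu$ is ergodic and non-atomic, that
each $M_k$ is connected and that $f|M_k$ is continuous. We use none of this.
\end{remark}

\begin{remark}\label{null}
If the branches over $\Lambda$ are defined only almost everywhere, replace
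$\Lambda$ below by their common domain, which has full measure in $\Lambda$.
The proof is unchanged and makes $\psi$ H\"older off a null set, which is the
conclusion reached in \cite{BHN}. Since $G$ is complete, this version extends
to the support of $\mu$ in $\Lambda$ with the same H\"older constant.
\end{remark}

Fix $\Lambda=M_k$; we may suppose that $\mu(\Lambda)>0$. Let $\Hol_L$ be the set
of maps $u:\Lambda\to G$ with $d(u(y),u(z))\le L\rho(y,z)^\alpha$ for all $y,z$.
Call a branch $h$ of order $n$ over $\Lambda$ \emph{$L$-good} if
\begin{itemize}
\item[(a)] $\diam(h\Lambda)\le L\lambda^{-n}$;
\item[(b)] $\mu(h\Lambda)\,J^n_\mu\le L$ on $h\Lambda$;
\item[(c)] $\phi_n\circ h\in\Hol_L$.
\end{itemize}

\begin{lemma}\label{good}
There are $L,c>0$ such that, for every $n\ge1$, the images of the $L$-good
branches of order $n$ have total measure at least $c$.
\end{lemma}

\begin{proof}
Let $\hat x$ satisfy (M2) and (M3), with $x_0\in\Lambda$. Its branches $h_n$
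satisfy (a) with constant $K(\hat x)$. They satisfy (b) with constant
$C(\hat x)$, by (M3) and because
$\int_{h_n\Lambda}J^n_\mu\,d\mu=\mu(\Lambda)\le1$. For (c), apply \eqref{prod}
repeatedly to $\phi_{i+1}(y_{i+1})=\phi_i(y_i)\phi(y_{i+1})$ and use (M2):
\begin{equation}\label{tel}
d(\phi_n(y_n),\phi_n(z_n))\le C_\phi K(\hat x)^\alpha\rho(y,z)^\alpha
\sum_{i=0}^{n-1}\|\Ad(\phi_i(y_i))\|\,\lambda^{-i\alpha}.
\end{equation}
The numbers $A_i=\sup_{y\in\Lambda}\|\Ad(\phi_i(y_i))\|$ are finite, as $\phi$ is
bounded on each element of $\P_0$, and \eqref{PH} gives
\begin{equation}\label{sum}
\sum_{i\ge0}A_i\lambda^{-i\alpha}<\infty .
\end{equation}
So (c) also holds with a constant independent of $n$.

Let $U_n(L)$ be the union of the images of the $L$-good branches of order $n$.
We have shown that almost every $\hat x$ with $x_0\in\Lambda$ lies in
$\{\hat x: x_n\in U_n(L)\mbox{ for all }n\ge1\}$ for some integer $L$. One of
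these sets therefore has measure $c>0$. As $x_n$ has distribution $\mu$, it
follows that $\mu(U_n(L))\ge c$ for every $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $L$ and $c$ from Lemma~\ref{good}, and put
\[
\delta=\inf_{u\in\Hol_L}\int_\Lambda D(\psi,u)\,d\mu .
\]
Let $h$ be an $L$-good branch of order $n$, and let $g\in G$. Since $d$ is
right-invariant, (c) shows that $(\phi_n\circ h)\,g\in\Hol_L$. Iterating
\eqref{coh} gives $\psi=(\phi_n\circ h)(\psi\circ h)$ a.e.\ on $\Lambda$, because
$h$ pulls null sets back to null sets by \eqref{jac}. Using in turn the left
invariance of $D$, \eqref{jac} and (b), we get
\begin{equation}\label{key}
\delta\le\int_\Lambda D\big(\psi,(\phi_n\circ h)\,g\big)\,d\mu
=\int_\Lambda D(\psi\circ h,g)\,d\mu
\le\frac{L}{\mu(h\Lambda)}\int_{h\Lambda}D(\psi,g)\,d\mu .
\end{equation}

Let $\eps>0$. By Lusin's theorem (see the Appendix) there are $r>0$ and a set
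$F$ with $\mu(M\setminus F)<\eps$ such that $D(\psi(x),\psi(x'))\le\eps$
whenever $x,x'\in F$ and $\rho(x,x')<r$. Fix $n$ with $L\lambda^{-n}<r$. In
\eqref{key}, take for $g$ a value of $\psi$ on $F\cap h\Lambda$, or $g=e$ if
that set is empty. By (a), and since $D\le1$,
\[
\delta\,\mu(h\Lambda)\le L\big(\eps\,\mu(h\Lambda)+\mu(h\Lambda\setminus F)\big).
\]
Summing over the $L$-good branches of order $n$, whose images are disjoint,
gives $c\,\delta\le2L\eps$. Hence $\delta=0$.

Now choose $u_j\in\Hol_L$ with $\sum_j\int_\Lambda D(\psi,u_j)\,d\mu<\infty$,
so that $u_j\to\psi$ a.e.\ on $\Lambda$. The $u_j$ converge at some point and
their images have diameter at most $L$, so they all take values in one compact
ball. By Tychonoff's theorem they have a cluster point $\tilde\psi$ for the
topology of pointwise convergence. It belongs to $\Hol_L$, and it equals
$\psi$ wherever $u_j\to\psi$.
\end{proof}

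\section{Refinements}

Nothing in this section is needed for Theorem~\ref{main}. Condition \eqref{PH}
entered the proof only through \eqref{sum}. Under a mild integrability
condition, \eqref{sum} already follows from the existence of $\psi$, because
a measurable coboundary has zero Lyapunov exponents. Backes \& Poletti
\cite{BP} use that fact for matrix cocycles over diffeomorphisms; see also
Butler \cite{But} and Zou \& Cao \cite{ZC} for the removal of bunching
conditions over uniformly hyperbolic systems.

\begin{theorem}\label{noPH}
Theorem~\ref{main} remains true if \eqref{PH} is replaced by the condition
$\log^+\|\Ad(\phi)\|\in L^1(\mu)$. In particular, \eqref{PH} can be omitted if
$M$ is bounded or $\P_0$ is finite.
\end{theorem}

\begin{proof}
We verify \eqref{sum} for almost every $\hat x$. Let
$v(x)=\log\|\Ad(\psi(x)^{-1})\|$. From $\psi(x)^{-1}=\psi(fx)^{-1}\phi(x)$ we get
$v-v\circ f\le\log^+\|\Ad(\phi)\|$ a.e. Thus
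\[
v(x_n)-v(x_0)=\sum_{i=1}^n(v-v\circ f)(x_i)
\]
is a Birkhoff sum, on the natural extension, of a function with integrable
positive part. By the ergodic theorem, $v(x_n)/n$ converges a.e.\ in
$[-\infty,\infty)$. It tends to $0$ in measure, since the distribution of
$v(x_n)$ does not depend on $n$, so the limit is $0$. As
$\phi_n(x_n)=\psi(x_0)\psi(x_n)^{-1}$, we obtain
$\|\Ad(\phi_n(x_n))\|\le e^{o(n)}$ for almost every $\hat x$.

Now \eqref{tel} with $y=x_0$ bounds $d(\phi_n(x_n),\phi_n(z_n))$ uniformly in
$n$ and $z\in\Lambda$. By right invariance, the elements
$\phi_n(z_n)\phi_n(x_n)^{-1}$ lie in one compact ball, on which $\|\Ad\|$ is at
most some $B=B(\hat x)$. Hence $A_n\le B\|\Ad(\phi_n(x_n))\|\le e^{o(n)}$, which
gives \eqref{sum}. If $M$ is bounded or $\P_0$ is finite, then $\phi$ is bounded
and the integrability condition holds.
\end{proof}

\begin{remark}
In both theorems it is enough that $\phi$ be $\alpha$-H\"older on each $M_k$,
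with constants $C_k$ such that $\sum_k\mu(M_k)\log^+C_k<\infty$. Indeed,
\eqref{tel} compares $\phi$ only at points of the same element. Its $i$-th term
now carries the constant of the element containing $x_{i+1}$, and this is at
most $e^{o(i)}$ for almost every $\hat x$ by the Borel--Cantelli lemma. The
series still converges, since its terms were exponentially small. This covers
the condition $\sum_k\mu(M_k)C_k<\infty$ used by Gou\"ezel \cite{Gou} for
Abelian groups.
\end{remark}

\section{Appendix}

Let $\mu$ be a Borel probability measure on a metric space $(M,\rho)$, and let
$\psi$ be a $\mu$-measurable map into a separable metric space with metric $D$.
Lusin's theorem \cite[2.3.5]{Fed} states that for each $\eps>0$ there is a
closed set $E$ with $\mu(M\setminus E)<\eps$ such that $\psi|E$ is continuous.
We used the following consequence, which requires no compactness of $E$.

\begin{proposition}
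For each $\eps>0$ there are $r>0$ and a closed set $F$ with
$\mu(M\setminus F)<\eps$ such that $D(\psi(x),\psi(x'))\le\eps$ for all
$x,x'\in F$ with $\rho(x,x')<r$.
\end{proposition}

\begin{proof}
By continuity of $\psi|E$, the sets
\[
F_r=\{x\in E: D(\psi(x),\psi(x'))\le\eps
\mbox{ for all }x'\in E\mbox{ with }\rho(x,x')<r\}
\]
are closed and increase to $E$ as $r\downarrow0$. Take $F=F_r$ with $r$ small.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} J.~Aaronson, M.~Denker, {\em Local limit theorems for partial sums
of stationary sequences generated by Gibbs--Markov maps}, Stoch. Dyn. {\bf 1}
(2001) 193--237.

\bibitem{BP} L.~Backes, M.~Poletti, {\em A Liv\v{s}ic theorem for matrix
cocycles over non-uniformly hyperbolic systems}, arXiv:1802.04217.

\bibitem{BHN} H.~Bruin, M.~Holland, M.~Nicol, {\em Liv\v{s}ic regularity for
Markov systems}, Ergodic Theory Dynam. Systems {\bf 25} (2005) 1739--1765;
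arXiv:math/0503690.

\bibitem{But} C.~Butler, {\em Measurable rigidity of the cohomological equation
for linear cocycles over hyperbolic systems}, arXiv:1510.07719.

\bibitem{Fed} H.~Federer, {\em Geometric measure theory}, Springer, 1969.

\bibitem{Gou} S.~Gou\"ezel, {\em Regularity of coboundaries for nonuniformly
expanding Markov maps}, Proc. Amer. Math. Soc. {\bf 134} (2006) 391--401.

\bibitem{Liv} A.~N.~Liv\v{s}ic, {\em Cohomology of dynamical systems}, Math.
USSR Izv. {\bf 6} (1972) 1278--1301.

\bibitem{Mor} I.~D.~Morris, {\em General real measurable Liv\v{s}ic regularity
via transfer operators}, arXiv:2503.16088.

\bibitem{NS} M.~Nicol, A.~Scott, {\em Liv\v{s}ic theorems and stable ergodicity
for group extensions of hyperbolic systems with discontinuities}, Ergodic
Theory Dynam. Systems {\bf 23} (2003) 1867--1889.

\bibitem{PP} W.~Parry, M.~Pollicott, {\em The Liv\v{s}ic cocycle equation for
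compact Lie group extensions of hyperbolic systems}, J. London Math. Soc. (2)
{\bf 56} (1997) 405--416.

\bibitem{PW} M.~Pollicott, C.~P.~Walkden, {\em Liv\v{s}ic theorems for connected
Lie groups}, Trans. Amer. Math. Soc. {\bf 353} (2001) 2879--2895.

\bibitem{Sad} V.~Sadovskaya, {\em Cohomology of fiber bunched cocycles over
hyperbolic systems}, arXiv:1307.3196.

\bibitem{ZC} R.~Zou, Y.~Cao, {\em Liv\v{s}ic theorems for Banach cocycles:
existence and regularity}, arXiv:2004.00928.

\end{thebibliography}
\end{document}
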